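\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\Nr}{\mathrm{N}}
\newcommand{\one}{{\bf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Real-valued characters and Deligne--Lusztig multiplicities]
{Real-valued characters and Deligne--Lusztig multiplicities for finite reductive groups with connected center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG^F$ be a finite reductive group such that $Z(\bG)$ is connected. We give a direct proof of the criterion of Srinivasan and Vinroot for an irreducible character of $\bG^F$ to be real-valued, which does not use the uniqueness theorem for the Jordan decomposition of characters.
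\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a Frobenius morphism of a connected reductive group $\bG$ over $\FF_q$, and suppose that $Z(\bG)$ is connected. The Jordan decomposition labels each irreducible character $\chi$ of $\bG^F$ by a pair $(s,\nu)$, with $s$ semisimple in the dual group and $\nu$ a unipotent character of its centralizer. Srinivasan and Vinroot \cite[Theorem 4.1]{SrVi15} proved that $\chi=\bar\chi$ exactly when $(s,\nu)$ and $(s^{-1},\bar\nu)$ are conjugate. Their proof rests on the theorem of Digne and Michel \cite[Theorem 7.1]{DiMi90} which singles out one Jordan decomposition by seven conditions. They check, by induction on the rank, that each condition survives complex conjugation. The extensions to Galois automorphisms in \cite{SrVi20,STV} rest on the same theorem.

The point of this note is that there is no need to single out a Jordan decomposition. Once the simple factors of $\bG$ form one $F$-orbit, the criterion holds for \emph{every} bijection which preserves multiplicities in Deligne--Lusztig characters. If the centralizer of $s$ has no exceptional factor, these multiplicities determine $\chi$ and the criterion is immediate. Otherwise it follows from one count. A certain Lusztig induced character has norm $n\le 3$ and splits into $n$ nonzero orthogonal pieces, so each piece is irreducible up to sign. The uniqueness theorem, the induction, the eigenvalues of Frobenius and the Hecke algebras all drop out of the argument. We use instead the Mackey formula and standard facts on unipotent characters.

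These tools are recalled in Section \ref{Prelim}. Section \ref{Jord} describes the Jordan decomposition and reduces the problem to one orbit of simple factors, and Section \ref{Main} proves the criterion, Theorem \ref{MainThm}. Several ingredients have been used before. Identifying a Galois conjugate by its multiplicities is familiar for classical groups, see for example \cite{ScTa}. Levi subgroups of the types we induce from appear in the fifth condition of Digne and Michel. Decomposing a Lusztig induced character by its norm and uniform projection is a method of Brou\'e, Malle, and Michel \cite{BrMaMi93}, see also \cite[Sections 4.6 and 4.7]{GeMa20}.

\section{Preliminaries} \label{Prelim}

We keep $\bG$ as above, and write $F$ also for the Frobenius morphism of the dual group $\bG^*$. General references are \cite{dmbook,GeMa20}. If $\bT^*$ is an $F$-stable maximal torus of $\bG^*$ and $s\in\bT^{*F}$, then $R_{\bT^*}^{\bG}(s)$ denotes the Deligne--Lusztig character attached to the $\bG^{*F}$-class of $(\bT^*,s)$. Its constituents, as $\bT^*$ varies, form the Lusztig series $\cE(\bG^F,s)$. These series, indexed by the semisimple classes of $\bG^{*F}$, partition the irreducible characters. For a class function $f$ on any finite reductive group, the \emph{uniform projection} $f^\sharp$ is the orthogonal projection of $f$ on the span of the Deligne--Lusztig characters. The regular character lies in this span, so $f^\sharp(1)=f(1)$.

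Let $\bM$ be an $F$-stable Levi subgroup of a fixed parabolic subgroup of $\bG$, with dual $\bM^*\subseteq\bG^*$. Then $Z(\bM)$ is connected. Lusztig induction $R_{\bM}^{\bG}$ is transitive, sends $\ZZ\cE(\bM^F,s)$ into $\ZZ\cE(\bG^F,s)$, and commutes with $\sharp$. It also commutes with complex conjugation, because the Lefschetz numbers which define it are integers. There is an injective homomorphism $z\mapsto\hat z$ from $Z(\bM^*)^F$ to the linear characters of $\bM^F$, with $\hat z R_{\bT^*}^{\bM}(1)=R_{\bT^*}^{\bM}(z)$. It is equivariant for the identification of $\Nr_{\bG^*}(\bM^*)^F/\bM^{*F}$ with $\Nr_{\bG}(\bM)^F/\bM^F$ given by duality.

\begin{thm}[Mackey formula] \label{Mackey}
For class functions $\alpha,\beta$ on $\bM^F$,
$$\langle R_{\bM}^{\bG}\alpha, R_{\bM}^{\bG}\beta\rangle=\sum_x\big\langle {}^*\!R^{\bM}_{\bM\cap{}^x\bM}\,\alpha,\ {}^*\!R^{{}^x\bM}_{\bM\cap{}^x\bM}\,{}^x\beta\big\rangle .$$
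Here ${}^*\!R$ is the adjoint of Lusztig induction, taken with the inherited parabolic subgroups, and $x$ runs over the double cosets in $\bM^F\backslash\bG^F/\bM^F$ for which $\bM\cap{}^x\bM$ contains a maximal torus of $\bG$.
\end{thm}

This is due to Bonnaf\'e and Michel \cite{BoMi11} for $q>2$, and to Taylor \cite{Ta18} for $q=2$ when there is no factor of type $E_8$. The remaining case is covered by the recent preprint of Cotner \cite[Theorem 1.1]{Co26}, which proves the formula for all groups.

Now let $\bH$ be any connected reductive group with Frobenius morphism $F$. We call $\bH$ \emph{$F$-simple} if the simple factors of its derived group form one $F$-orbit. The \emph{exceptional} types are $G_2,F_4,E_6,E_7,E_8$, so ${}^3D_4$ does not count as exceptional. We identify the unipotent characters of $\bH^F$ with those of $\bH_{\rm ad}^F$. This respects the characters $R_{\bT}^{\bH}(\one)$, complex conjugation, and automorphisms. The following facts come from Lusztig's classification \cite[Theorem 4.23]{Lu84}. See \cite[Section 6]{DiMi90} and \cite[Sections 4.4 and 4.5]{GeMa20} for (a) and (b), and \cite[Theorem 4.5.11]{GeMa20} for (c).

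\begin{thm} \label{Unip}
Let $\rho$ be a unipotent character of $\bH^F$.
\begin{enumerate}
\item[(a)] If $\bH$ has no exceptional factor, then no other unipotent character has uniform projection $\rho^\sharp$.
\item[(b)] Let $\bH$ be $F$-simple of exceptional type. If $\rho$ is in the principal series, it is real-valued. If $\rho$ is real-valued and not in the principal series, then no other unipotent character has uniform projection $\rho^\sharp$.
\item[(c)] Let $\bH$ be $F$-simple of exceptional type or of type $A$. Then $\rho$ is fixed by every automorphism of the algebraic group $\bH$ which commutes with $F$ and stabilizes each simple factor.
\end{enumerate}
\end{thm}

These facts are often stated for simple groups. They extend to $F$-simple groups because $\bH_{\rm ad}^F\cong\bH_1^{F^k}$, where $\bH_1$ is one of the $k$ simple factors of $\bH_{\rm ad}$. Part (a) extends to products because, in the types concerned, proportional projections are equal. Indeed, the $\rho^\sharp$ are positive at $1$, have constant norm on each family, and are orthogonal for distinct families.

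\section{Jordan decomposition of characters} \label{Jord}

Let $s\in\bG^{*F}$ be semisimple. The group $\bC=C_{\bG^*}(s)$ is connected. Put $\varepsilon=(-1)^d$, where $d$ is the difference of the $\FF_q$-ranks of $\bG$ and $\bC$. A \emph{Jordan decomposition} is a bijection $J_s:\cE(\bG^F,s)\to\cE(\bC^F,1)$ whose linear extension satisfies
\begin{equation} \label{inner}
J_s\big(R_{\bT^*}^{\bG}(s)\big)=\varepsilon R_{\bT^*}^{\bC}(\one)
\end{equation}
for all $F$-stable maximal tori $\bT^*$ of $\bC$. Such bijections exist by \cite[Theorem 4.23]{Lu84}. Being an isometry which satisfies (\ref{inner}), $J_s$ commutes with $\sharp$. For $\nu\in\cE(\bC^F,1)$, we call the pair $(s,\nu)$ \emph{real} if it is $\bG^{*F}$-conjugate to $(s^{-1},\bar\nu)$.

\begin{lemma} \label{UnipReal}
Let $\bG$ be $F$-simple of exceptional type, and $J_1$ any Jordan decomposition of $\cE(\bG^F,1)$. Then a unipotent character $\lambda$ is real-valued if and only if $J_1(\lambda)$ is.
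\end{lemma}
\begin{proof}
The characters $\lambda$ and $\bar\lambda$ have the same multiplicity in each $R_{\bT}^{\bG}(\one)$. So by Theorem \ref{Unip}(b), $\lambda\ne\bar\lambda$ exactly when $\lambda$ lies outside the principal series and shares its uniform projection with another unipotent character. The same holds in $\bG^{*F}$. Both conditions are preserved by $J_1$, the first by (\ref{inner}) for a maximally split torus.
\end{proof}

The maps used in \cite{SrVi15} are the Jordan decompositions chosen by Digne and Michel. Apart from (\ref{inner}), all we need of them is that they respect central products. This is contained in their defining conditions (6) and (7), and reads as follows.
\begin{enumerate}
\item[(P)] Let $\bH_1,\dots,\bH_r$ have connected center, and let $\varphi:\prod_i\bH_i\to\bG$ be an epimorphism over $\FF_q$ whose kernel is a central torus, with dual $\varphi^*$. If $\chi\in\cE(\bG^F,s)$, $\varphi^*(s)=(s_i)$, and $\chi\circ\varphi=\boxtimes_i\chi_i$, then $J_s(\chi)=(\boxtimes_i J_{s_i}(\chi_i))\circ\varphi^*$.
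\end{enumerate}

\begin{lemma} \label{Reduce}
Assume {\rm (P)}. If the equivalence
$$\chi=\bar\chi\iff (s,J_s(\chi))\text{ is real}$$
holds for all $F$-simple groups with connected center, then it holds for $\bG$.
\end{lemma}
\begin{proof}
For a torus both sides say that $s^2=1$. Otherwise let $\bZ=Z(\bG)$, let $\bG_1,\dots,\bG_r$ be the products of the $F$-orbits of simple factors of $\bG$, and put $\bH_i=\bZ\bG_i$. Each $\bH_i$ is $F$-simple with center $\bZ$. The product map $\varphi:\bH=\prod_i\bH_i\to\bG$ is onto, and its kernel is a central torus isomorphic to $\bZ^{r-1}$. By the Lang--Steinberg theorem $\varphi(\bH^F)=\bG^F$. So, in the notation of (P), $\chi$ is real-valued if and only if every $\chi_i$ is.

The dual map $\varphi^*$ is injective and its image contains $[\bH^*,\bH^*]$. By the Lang--Steinberg theorem again, $\bH^{*F}=\varphi^*(\bG^{*F})\,\bT^{*F}$ for an $F$-stable maximal torus $\bT^*$ of $\bH^*$ containing $\varphi^*(s)$. As $\bT^{*F}$ fixes the pair $(\varphi^*(s),\boxtimes_iJ_{s_i}(\chi_i))$, its orbits under $\bH^{*F}$ and $\varphi^*(\bG^{*F})$ agree. Composition with $\varphi^*$ is a bijection between the unipotent characters of the two centralizers. Hence by (P), the pair $(s,J_s(\chi))$ is real if and only if every $(s_i,J_{s_i}(\chi_i))$ is real.
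\end{proof}

\section{Proof of the main theorem} \label{Main}

In the next two lemmas $J=J_s$ is an arbitrary Jordan decomposition, $\chi\in\cE(\bG^F,s)$, and $\nu=J(\chi)$. We assume that $hsh^{-1}=s^{-1}$ for some $h\in\bG^{*F}$. Then $h$ normalizes $\bC$ and is unique modulo $\bC^F$, so ${}^h\nu$ does not depend on the choice of $h$.

\begin{lemma} \label{Proj}
We have $\bar\chi\in\cE(\bG^F,s)$ and $J(\bar\chi)^\sharp=({}^h\bar\nu)^\sharp$.
\end{lemma}
\begin{proof}
Let $\bT^*$ be an $F$-stable maximal torus of $\bC$, and put $\bT_1^*=h^{-1}\bT^*h$. The pairs $(\bT^*,s^{-1})$ and $(\bT_1^*,s)$ are conjugate, and multiplicities are integers, so
\begin{align*}
\langle\bar\chi,R_{\bT^*}^{\bG}(s)\rangle&=\langle\chi,R_{\bT^*}^{\bG}(s^{-1})\rangle=\langle\chi,R_{\bT_1^*}^{\bG}(s)\rangle\\
&=\varepsilon\langle\nu,R_{\bT_1^*}^{\bC}(\one)\rangle=\varepsilon\langle{}^h\bar\nu,R_{\bT^*}^{\bC}(\one)\rangle .
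\end{align*}
Both claims follow, the second by (\ref{inner}).
\end{proof}

By Theorem \ref{Unip}(a), this determines $J(\bar\chi)$ unless $\bC$ has an exceptional factor. We turn to that case.

\begin{lemma} \label{Exc}
Suppose $\bG$ is $F$-simple and $\bC$ has an exceptional factor. Then ${}^h\nu=\nu$, and $\chi$ is real-valued if and only if $\nu$ is.
\end{lemma}
\begin{proof}
We first choose a Levi subgroup. The only proper inclusions of an exceptional root system in an irreducible one are $E_6\subset E_7$, $E_7\subset E_8$, and $E_6\subset E_8$. These subsystems are parabolic, and the roots orthogonal to them form systems of type $\emptyset$, $A_1$, and $A_2$. Hence $\bC_{\rm ad}=\bE\times\bA$, where $\bE$ is $F$-simple of exceptional type, and $\bA$ is either trivial (we put $n=1$) or $F$-simple of type $A_{n-1}$ with $n=2$ or $3$. Each simple factor of $\bG^*$ contributes one simple factor to $\bE$ and at most one to $\bA$. So $h$ stabilizes all of these factors, and by Theorem \ref{Unip}(c) it fixes every unipotent character of $\bE^F$ and of $\bA^F$. In particular ${}^h\nu=\nu$.

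The projective linear or unitary group $\bA^F$ has $n$ unipotent characters $\mu$. They are rational-valued and satisfy $\mu^\sharp=\mu$. Let $\bS$ be a Coxeter torus of $\bA$, that is, one labeled by an $n$-cycle. Every irreducible character of $S_n$ takes the value $\pm1$ on an $n$-cycle, as $n\le3$. Thus
$$R_{\bS}^{\bA}(\one)=\sum_\mu e_\mu\,\mu\quad\text{with all } e_\mu=\pm1,\qquad |\Nr_{\bA}(\bS)^F/\bS^F|=n.$$
Let $\bM^*$ be the preimage of $\bE\times\bS$ in $\bC$. Its root system is parabolic, so it is an $F$-stable Levi subgroup of $\bG^*$, with $s\in Z(\bM^*)$ and $\bM^*_{\rm ad}=\bE$. Since $h$ fixes $R_{\bS}^{\bA}(\one)$, it preserves the rational class of $\bS$. After multiplying $h$ by an element of $\bC^F$, we may therefore assume that $h$ normalizes $\bM^*$. Let $\bM\subseteq\bG$ be dual to $\bM^*$.

We claim that for $t\in\{s,s^{-1}\}$ and $\lambda,\lambda'\in\cE(\bM^F,1)$,
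\begin{equation} \label{norm}
\langle R_{\bM}^{\bG}(\hat s\lambda),R_{\bM}^{\bG}(\hat t\lambda')\rangle=n\,\delta_{\lambda,\lambda'}.
\end{equation}
Suppose $x$ gives a nonzero term in Theorem \ref{Mackey}. Then the two restrictions have a common constituent, which occurs in some Deligne--Lusztig character $R_{\bT}^{\bM\cap{}^x\bM}(\theta)$. Since Lusztig induction preserves series, $\theta$ is the restriction to $\bT^F$ of both $\hat s$ and ${}^x\hat t$. View $\theta$ as a character of the cocharacter group of $\bT$, and consider the system of coroots of $\bG$ in its kernel. As $\theta$ comes from $\hat s$, duality identifies this system with the root system of $\bC$, and its exceptional components make up the coroots of $\bM$. As $\theta$ also comes from ${}^x\hat t$, and $C_{\bG^*}(t)=\bC$, they equally make up the coroots of ${}^x\bM$. So ${}^x\bM=\bM$.

For $x\in\Nr_{\bG}(\bM)^F$ we have ${}^x\lambda'=\lambda'$ by Theorem \ref{Unip}(c). The corresponding term is then $\delta_{\lambda,\lambda'}$ if ${}^x\hat t=\hat s$, and $0$ otherwise. By duality it remains to count the elements of $\Nr_{\bG^*}(\bM^*)^F/\bM^{*F}$ which send $t$ to $s$. One of them is given by $1$ or $h$, so they form a coset of $\Nr_{\bC}(\bM^*)^F/\bM^{*F}\cong\Nr_{\bA}(\bS)^F/\bS^F$. This proves (\ref{norm}).

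We now split the induced character into $n$ pieces, by writing
\begin{equation} \label{pieces}
\varepsilon J\big(R_{\bM}^{\bG}(\hat s\lambda)\big)=\sum_\mu e_\mu\, f_\mu(\lambda)\boxtimes\mu,\qquad f_\mu(\lambda)\in\ZZ\cE(\bE^F,1).
\end{equation}
Fix any Jordan decomposition $J_1:\cE(\bM^F,1)\to\cE(\bM^{*F},1)=\cE(\bE^F,1)$. By transitivity and (\ref{inner}), the identity
$$\varepsilon J\big(R_{\bM}^{\bG}(\hat s u)\big)=J_1(u)\boxtimes R_{\bS}^{\bA}(\one)$$
holds for each $u=R_{\bT^*}^{\bM}(1)$, hence for $u=\lambda^\sharp$. Comparing with the uniform projection of (\ref{pieces}) gives
\begin{equation} \label{sharp}
f_\mu(\lambda)^\sharp=J_1(\lambda)^\sharp\quad\text{for all }\mu.
\end{equation}
So the $n$ virtual characters $f_\mu(\lambda)$ have positive degree. Their norms $\langle f_\mu(\lambda),f_\mu(\lambda)\rangle$ add up to $n$ by (\ref{norm}), so each is an irreducible character. For $\lambda\neq\lambda'$, (\ref{norm}) gives $\sum_\mu\langle f_\mu(\lambda),f_\mu(\lambda')\rangle=0$. Thus each $f_\mu:\cE(\bM^F,1)\to\cE(\bE^F,1)$ is injective, and so bijective. By (\ref{sharp}), it is itself a Jordan decomposition.

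We can now write $\nu=f_\mu(\lambda)\boxtimes\mu$ for some $\lambda$ and $\mu$, and then $\chi$ occurs in $R_{\bM}^{\bG}(\hat s\lambda)$. So $\bar\chi$ occurs in $R_{\bM}^{\bG}(\hat s^{-1}\bar\lambda)$. This equals $R_{\bM}^{\bG}(\hat s\bar\lambda)$, since the difference has norm $0$ by (\ref{norm}). By Lemma \ref{Proj}, the second factor of $J(\bar\chi)$ is ${}^h\bar\mu=\mu$. Hence (\ref{pieces}) gives
$$J(\bar\chi)=f_\mu(\bar\lambda)\boxtimes\mu .$$
Therefore $\chi$ is real-valued if and only if $\lambda$ is. By Lemma \ref{UnipReal}, applied to $\bM$ and $f_\mu$, this holds if and only if $f_\mu(\lambda)$, or equivalently $\nu$, is real-valued.
\end{proof}

\begin{thm}[Srinivasan and Vinroot] \label{MainThm}
Let $\bG$ be connected reductive with connected center, and take the Jordan decompositions of Digne and Michel, or any others satisfying {\rm (P)}. A character $\chi\in\cE(\bG^F,s)$, with $\nu=J_s(\chi)$, is real-valued if and only if
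\begin{enumerate}
\item[(i)] some $h\in\bG^{*F}$ satisfies $hsh^{-1}=s^{-1}$, and
\item[(ii)] ${}^h\nu=\bar\nu$ for one, and hence every, such $h$.
\end{enumerate}
Equivalently, $\chi$ is real-valued if and only if $(s,\nu)$ and $(s^{-1},\bar\nu)$ are $\bG^{*F}$-conjugate. When $\bG$ is $F$-simple, this holds for every Jordan decomposition.
\end{thm}
\begin{proof}
By Lemma \ref{Reduce}, it is enough to treat an $F$-simple group with an arbitrary $J_s$. The complex conjugate of $R_{\bT^*}^{\bG}(s)$ is $R_{\bT^*}^{\bG}(s^{-1})$, so $\bar\chi\in\cE(\bG^F,s^{-1})$, and (i) is necessary for $\chi=\bar\chi$. Assume (i). If $\bC$ has no exceptional factor, then $J_s(\bar\chi)={}^h\bar\nu$ by Lemma \ref{Proj} and Theorem \ref{Unip}(a), so $\chi=\bar\chi$ is equivalent to (ii). If $\bC$ has an exceptional factor, the same equivalence is given by Lemma \ref{Exc}.
\end{proof}

\noindent{\bf Remarks. } The proof in \cite{SrVi15} passes through the identity $J_{s^{-1}}(\bar\chi)=\overline{J_s(\chi)}$. That identity depends on how characters with equal uniform projections are matched, and we neither use it nor reprove it. Lemma \ref{Exc} shows that the criterion for being real-valued is insensitive to this matching. In particular, conditions (2)--(5) of Digne and Michel play no part in Theorem \ref{MainThm}.

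\end{document}
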